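# On the Insufficiency of Linear Codes for Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the shared-link coded caching problem of Maddah-Ali and Niesen and ask whether linear codes always attain its optimal memory-load trade-off. We show that they do not, already for two files and four users. The schemes resemble the cache-aided interference alignment of Zhang, Wan, Sun, Ji and Caire, with arbitrary finite sets in place of subspaces. First, we construct a linear scheme with memory $4/9$ and load $34/27$, and a zero-error nonlinear scheme with memory $M_0=\frac{16-6\log_2 3}{32-11\log_2 3}$ and load $2-\frac53M_0$. Second, we determine the exact trade-off under linear cache placement, for every finite field, unbounded subpacketization and arbitrary delivery. Together, these results show that nonlinear placement is strictly better for every cache size between $1/4$ and $2/3$.

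## I. Introduction

Coded caching was proposed by Maddah-Ali and Niesen [1]. A server fills the users' caches before their demands are known and later serves all demands with one broadcast. The optimal trade-off between memory and load is known for uncoded placement [2], and within a factor of 2.00884 in general [3]. Coded placement can lower the load [4]–[6]. All of these schemes are linear.

Whether linearity costs anything has been studied on small systems. Tian [7] proved that linear schemes are optimal for two users, and for two files and three users. For three files and three users, Tian [7] and Cao and Xu [8] found restrictions on linear codes beyond the known general converses, but no nonlinear code violating them. Nonlinear codes are known to help in specially designed instances of network coding [9], [10] and index coding [11]. The caching model offers no network to design, since it is fixed by the numbers of files and users. To our knowledge, no advantage of nonlinear codes has been shown in it.

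For two files and four users, Tian [7] proved that every achievable memory-load pair satisfies

$$2M+R\ge2,\quad 3M+3R\ge5,\quad 5M+6R\ge9,\quad M+2R\ge2,\tag{1}$$

as well as $14M+11R\ge20$ and $9M+8R\ge14$. This determines the trade-off outside $1/4<M<2/3$. Inside this interval, the best scheme we know of shares memory between $(1/4,3/2)$ [4] and $(2/3,1)$ [5].

Our schemes resemble the *cache-aided interference alignment* (CIA) of Zhang, Wan, Sun, Ji and Caire [12], developed for private retrieval of two messages. CIA imposes a full-rank condition on the symbols a user wants and an alignment condition on those it does not want. We use two analogous counting conditions, which make sense without a vector space.

The paper makes three contributions. First, the counting conditions give a linear scheme that improves on the memory sharing above. Second, we prove a matching converse for linear placement. Finally, we replace one linear component of the scheme by a constant-composition code, and the resulting scheme violates that converse.

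Several ingredients are borrowed. Caching generic combinations of subfiles and delivering each file separately is due to Tian and Chen [5]. The converse uses symmetrization [7] and Ingleton's inequality [13], proved by common information as in [14]. Common information was applied to caching in [8]. Binary distributions violating Ingleton's inequality go back to [15], and the use of type classes to make a distribution uniform appears in [16].

Section II gives the model and Section III the results. Section IV describes the schemes, and Section V proves the converse. Section VI explains the source of the gain, and Section VII concludes.

*Notation Convention.* We write $[n]=\{1,\dots,n\}$ and $\lambda=\log_2 3$. A quantity depending on $n$ *has exponent $x$* if it equals $q^{nx+o(n)}$, where $q$ is the alphabet size. It has *exponent at most $x$* if it is bounded above by such an expression.

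## II. Problem Formulation

A server holds two independent files $A$ and $B$, each uniform on $\mathbb F_q^L$. In the *cache placement phase*, user $k\in[4]$ stores a function $Z_k$ of $(A,B)$. In the *delivery phase*, the users in a set $S\subseteq[4]$ request $A$ and the others request $B$. The server broadcasts a function $X_S$ of $(A,B)$. User $k$ must recover its requested file from $S$, $X_S$ and $Z_k$.

A pair $(M,R)$ is *achievable* if there is a sequence of schemes with $L\to\infty$ in which every cache has at most $(M+o(1))L$ symbols, every broadcast has at most $(R+o(1))L$ symbols, and all error probabilities tend to zero. Let $R^\star(M)$ be the least achievable load. It does not depend on $q$, since the alphabet can be changed at a cost of $o(L)$ symbols.

The placement is *linear* if each $Z_k$ is an $\mathbb F_q$-linear function of $(A,B)$. Let $R^\star_{\rm lin}(M)$ be the least load achievable with linear placement, where the broadcasts and decoders may be arbitrary. A *linear scheme* has linear broadcasts as well.

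## III. Main Results

**Theorem 1.** *For two files and four users, the following pairs are achievable with zero error.*

1. *The pairs $(\frac14,\frac32)$, $(\frac49,\frac{34}{27})$ and $(\frac23,1)$, by linear schemes over any finite field.*
2. *The pair $(M_0,\,2-\frac53M_0)$, where*
$$M_0=\frac{16-6\lambda}{32-11\lambda}=0.44559\ldots$$

*Proof.* See Section IV. The first and third pairs of part 1 are due to [4] and [5], and are rederived for completeness. ∎

**Theorem 2.** *For two files and four users, over every finite field,*

$$R^\star_{\rm lin}(M)=\begin{cases}\dfrac{38-26M}{21},&\frac14\le M\le\frac49,\\[2mm] \dfrac{32-21M}{18},&\frac49\le M\le\frac23.\end{cases}$$

*Proof.* Achievability follows by memory sharing among the three linear schemes of Theorem 1. For the converse, Section V shows that linear placement forces

$$26M+21R\ge38\qquad\text{and}\qquad 21M+18R\ge32.\tag{2}$$

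∎

**Corollary 1.** *$R^\star(M)<R^\star_{\rm lin}(M)$ for every $M\in(\frac14,\frac23)$.*

*Proof.* The inequality $M_0>4/9$ is equivalent to $5\lambda<8$, that is, to $3^5<2^8$. At the pair $(M_0,2-\frac53M_0)$ we therefore have

$$26M+21R=42-9M_0<38,\qquad 21M+18R=36-9M_0<32.$$

The pair $(\frac14,\frac32)$ meets the first bound of (2) with equality, and $(\frac23,1)$ meets the second. Memory sharing with these pairs violates the first bound on $(\frac14,M_0]$ and the second on $[M_0,\frac23)$. ∎

**Corollary 2.** *On $[0,2]$, the function $R^\star_{\rm lin}$ is piecewise linear with corner points*

$$(0,2),\ \left(\tfrac14,\tfrac32\right),\ \left(\tfrac49,\tfrac{34}{27}\right),\ \left(\tfrac23,1\right),\ \left(1,\tfrac23\right),\ \left(\tfrac32,\tfrac14\right),\ (2,0).$$

*Linear placement is optimal if and only if $M\notin(\frac14,\frac23)$.*

*Proof.* The four points not listed in Theorem 1 are achieved by the linear schemes of [1]. Outside $(\frac14,\frac23)$, the segments meet the general bounds (1). Inside, apply Theorem 2 and Corollary 1. ∎

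*Numerical Evaluations.* At $M=M_0$ the loads compare as follows.

| Scheme or bound | Load |
|---|---|
| Memory sharing between [4] and [5] | 1.26529 |
| Optimal linear placement (Theorem 2) | 1.25792 |
| Nonlinear scheme (Theorem 1) | 1.25735 |
| General converse [7] | 1.25107 |

The nonlinear gain is small, but it is a fixed fraction of the file size.

## IV. Proof of Theorem 1: Description of the Schemes

We first reduce the caching problem to a problem about one file. We then solve that problem using a component called a core, and give a linear and a nonlinear core.

### A. Alignment on Finite Sets

Let $n\to\infty$. Let $\mathcal W$ be a set of equal-length vectors over $\mathbb F_q$ whose size has exponent $\ell>0$. Take $L=\lfloor\log_q|\mathcal W|\rfloor$ and identify each file with an element of $\mathcal W$ by a fixed injection. Each user $k$ has a *view* $p_k:\mathcal W\to\mathbb F_q^d$.

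Let $S\subset[4]$ with $1\le|S|\le3$. It represents the users for whom a file is interference. A partition of $\mathcal W$ into cells is an *$S$-partition with parameters $(a,\alpha,\gamma)$* if the following hold uniformly over the cells.

- *Size condition:* The number of cells has exponent at most $\ell-a$. The size of each cell has exponent at most $a$.
- *Full-rank condition:* For $k\notin S$, the number of elements of a cell that share any one value of $p_k$ has exponent at most $a-\alpha$.
- *Alignment condition:* For $k\in S$, the number of values of $p_k$ on a cell has exponent at most $\gamma$.

**Lemma 1.** *Suppose every $S$ of size $s\in[3]$ has an $S$-partition with parameters $(a_s,\alpha_s,\gamma_s)$. Then*

$$M=\frac1\ell\max_s(\alpha_{4-s}+\gamma_s),\qquad R=\max\Big\{1,\ 2-\frac1\ell\min_s(\alpha_s+\alpha_{4-s})\Big\}$$

*is achievable with zero error. The scheme can be taken linear if $\mathcal W$ is a subspace, the views are linear, and each partition consists of the cosets of a subspace.*

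*Proof.* Let $\epsilon_n=o(n)$ bound all error terms in the exponents. Set

$$r_s=\lceil n(a_s-\alpha_s)+\epsilon_n\rceil+8,\qquad t=\lceil n\ell M+\epsilon_n\rceil.$$

Choose independent uniform matrices $F_1,F_2,F_3,G$ over $\mathbb F_q$, with $r_1,r_2,r_3,t$ rows respectively.

*1) Cache placement:* User $k$ stores $Z_k=G\,(p_k(A);p_k(B))$.

*2) Delivery:* If all users request the same file, the server sends it. Otherwise let $S$ be the set of users requesting $A$, and let $s=|S|$. The server sends

- the index of the cell of $B$ in the $S$-partition, together with $F_sB$;
- the index of the cell of $A$ in the $([4]\setminus S)$-partition, together with $F_{4-s}A$.

*Correctness:* Fix $A$, $B$, $S$ and $k\in S$. The case $k\notin S$ is symmetric. Say that user $k$ *fails* if there are $A'\ne A$ in the cell of $A$, and a value $v$ of $p_k$ on the cell of $B$, such that

$$F_{4-s}A'=F_{4-s}A,\qquad G\,(p_k(A');v)=Z_k.\tag{3}$$

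A user who does not fail identifies $A$ by exhaustive search.

If $p_k(A')=p_k(A)$, we use only the first equation of (3), which holds with probability $q^{-r_{4-s}}$. By the full-rank condition, all such $A'$ together contribute probability at most $q^{-8}$.

If $p_k(A')\ne p_k(A)$, both equations hold with probability $q^{-r_{4-s}-t}$. By the size and alignment conditions, there are at most $q^{n(a_{4-s}+\gamma_s)+2\epsilon_n}$ pairs $(A',v)$. They also contribute at most $q^{-8}$.

There are $14\cdot4=56$ choices of $(S,k)$. So, for fixed $(A,B)$, the probability of any failure is at most $112\,q^{-8}<1/2$.

Now draw $\lceil2\log_2|\mathcal W|\rceil+1=O(n)$ independent tuples of matrices. By a union bound over $\mathcal W^2$, some such list contains, for every $(A,B)$, a tuple with no failure. Fix this list. During placement, the server selects the first such tuple for the actual files and stores its index in every cache. This costs $O(\log n)$ symbols and does not depend on the demands. Decoding is then error-free.

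In the linear case, choose the identification of files with $\mathcal W$ and the coset indices to be linear maps. The failure event is invariant under translation of $(A,B)$. One tuple therefore serves all files, and no index is needed.

*Performance:* A cache holds $n\ell M+o(n)$ symbols. The part of the broadcast describing $B$ has at most $n(\ell-a_s)+r_s+o(n)=n(\ell-\alpha_s)+o(n)$ symbols. The part describing $A$ has at most $n(\ell-\alpha_{4-s})+o(n)$. Dividing by $L$ gives the claim. ∎

### B. Schemes from a Core

A *core with parameters $(\sigma,\tau)$* is a set $\mathcal T$ of $4\times n$ arrays over $\mathbb F_q$ whose columns sum to zero, with the following properties.

- **(C1)** The size of $\mathcal T$ has exponent $\sigma+\tau$. The number of values taken by any one row has exponent $1$. The number taken by any pair of rows has exponent $\sigma$. In both cases, all attained values occur equally often.
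- **(C2)** For each $k\in[4]$, there is a partition of $\mathcal T$ whose number of cells has exponent at most $\sigma+\tau-1$. On each cell, row $k$ determines the array, and every other row takes at most $q^{n/3}$ values.

**Lemma 2.** *A core with $\sigma\ge\frac53$ and $\tau\ge\frac23$ yields the zero-error pair $(M,2-\frac53M)$, where*

$$M=\frac{6\tau-2}{\sigma+13\tau-6}.\tag{4}$$

*The scheme is linear if $\mathcal T$ is a subspace and the partitions in (C2) consist of cosets.*

*Proof.* Put

$$w=2\tau-1\ge\tfrac13,\qquad z=1+3w=6\tau-2,\qquad e=\lfloor nw\rfloor.$$

An element of $\mathcal W$ consists of an array in $\mathcal T$ and six vectors $E_{ij}=E_{ji}\in\mathbb F_q^e$, one for each pair of users. Thus $\ell=\sigma+\tau+6w=\sigma+13\tau-6$. The view $p_k$ consists of row $k$ and the three vectors $E_{kj}$. Its number of values has exponent $z$.

We give one partition for each size of $S$. The others are obtained in the same way after relabeling users.

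*Case $S=\{1\}$.* A cell fixes $p_1$. The cells have equal size, with $a_1=\ell-z$ and $\gamma_1=0$. For $k\ne1$, the pair $(p_1,p_k)$ consists of two rows and five vectors. By (C1), the number of elements sharing one value of this pair has exponent

$$\ell-\sigma-5w=a_1-(\sigma-1+2w)\le a_1-\tfrac23z.$$

We may therefore take $\alpha_1=\frac23z$.

*Case $S=\{1,2\}$.* Let $u=\lfloor nz/6\rfloor$. Since $w\ge\frac13$, we have $u\le e$. A cell fixes

- rows 1 and 2, and the vector $E_{12}$;
- the differences $E_{13}-E_{14}$ and $E_{23}-E_{24}$;
- the last $e-u$ symbols of $E_{13}$ and of $E_{23}$.

What remains free is the completion of the array, the vector $E_{34}$, and $u$ symbols in each of $E_{13}$ and $E_{23}$. The cells have equal size, with

$$a_2=\tau+w+\tfrac13z=\tfrac56z.$$

Each of $p_1,p_2$ takes $q^u$ values on a cell, so $\gamma_2=\frac16z$. Three rows determine the array, so each of $p_3,p_4$ is injective on a cell. Hence $\alpha_2=\frac56z$.

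*Case $S=\{1,2,3\}$.* A cell fixes $E_{12},E_{13},E_{23}$ and a cell of the partition in (C2) for $k=4$. The number of cells has exponent at most $\sigma+\tau-1+3w=\ell-z$. The view $p_4$ is injective on each cell, so we may take $a_3=\alpha_3=z$. Every other view takes at most $q^{n/3+e}$ values on a cell, so $\gamma_3=\frac13z$.

These parameters satisfy

$$\alpha_3+\gamma_1=\alpha_2+\gamma_2=\alpha_1+\gamma_3=z,\qquad \alpha_1+\alpha_3=2\alpha_2=\tfrac53z.$$

Also $\sigma\ge\frac53$ gives $z/\ell\le\frac6{13}$, so $2-\frac{5z}{3\ell}>1$. Lemma 1 now gives the claim with $M=z/\ell$. ∎

### C. Achievability of the Three Linear Pairs

*The pair $(\frac49,\frac{34}{27})$.* Let $3\mid n$, and let $\mathcal T$ contain all arrays with zero column sums. Then (C1) holds with $\sigma=2$ and $\tau=1$.

For (C2), fix $k$ and assign one third of the columns to each $j\ne k$. Consider the arrays in $\mathcal T$ whose columns assigned to $j$ vanish outside rows $j$ and $k$, for every $j$. They form a subspace of dimension $n$. On each of its $q^{2n}$ cosets, row $k$ determines the array and every other row takes $q^{n/3}$ values. Lemma 2 gives $M=\frac49$ and $R=\frac{34}{27}$.

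*The pair $(\frac14,\frac32)$.* Let $\mathcal W=(\mathbb F_q^n)^4$, and let $p_k$ be the $k$-th block. A cell of the $S$-partition fixes the blocks in $S$. The parameters are $(4-s,1,0)$ and $\ell=4$. Apply Lemma 1.

*The pair $(\frac23,1)$.* Let $\mathcal W$ consist of six vectors $E_{ij}\in\mathbb F_q^n$, and let $p_k=(E_{kj})_{j\ne k}$. A cell fixes every $E_{ij}$ with $i,j\in S$, and every difference $E_{ij}-E_{ij'}$ with $i\in S$ and $j,j'\notin S$. On a cell, $p_k$ has rank $n$ for $k\in S$ and rank $3n$ for $k\notin S$. Thus $\alpha_s=3$, $\gamma_s=1$ and $\ell=6$. Apply Lemma 1.

**Example 1** (The pair $(\frac49,\frac{34}{27})$). Measure sizes in units of $n/3$ symbols and ignore lower-order terms. A file has 27 units and a cache has 12.

For the demand $(A,A,A,B)$, the server sends 19 units about $A$ and 15 about $B$. User 4 then has 12 unknown desired units and no interference. Each other user has 8 unknown desired units, and its interference is aligned in 4 units.

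For $(A,A,B,B)$, the server sends 17 units about each file. Every user has 10 unknown desired units and 2 units of interference. In each case the 12 cached units resolve the unknowns. ◊

### D. Achievability of $(M_0,2-\frac53M_0)$

Let $q=2$ and $n=12m$. Let $\mathcal T$ be the set of binary $4\times n$ arrays in which

- each of the columns $0000$ and $1111$ occurs exactly $3m$ times;
- each of the six columns of weight two occurs exactly $m$ times.

All columns sum to zero, and column permutations act transitively on $\mathcal T$.

*Property (C1):* By transitivity, the values taken by any set of rows form a full type class and occur equally often. The exponent of a type class is the entropy of its type. One row has type $(\frac12,\frac12)$, and two rows have type $(\frac13,\frac16,\frac16,\frac13)$. The whole array has two column frequencies $\frac14$ and six column frequencies $\frac1{12}$. Hence

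$$\sigma=\tfrac13+\lambda,\qquad \sigma+\tau=2+\tfrac\lambda2,\qquad \tau=\tfrac53-\tfrac\lambda2.\tag{5}$$

*Property (C2):* By symmetry take $k=4$. Label the columns by pairs $(j,v)\in[3]\times\mathbb F_2$, using each of the six labels exactly $2m$ times. The *cube* of this labeling is the set of binary arrays such that, in every column labeled $(j,v)$, rows $j$ and 4 agree and the other two rows equal $v$.

On a cube, row 4 determines the array. Row $j\in[3]$ varies only in the $4m=n/3$ columns labeled $(j,0)$ or $(j,1)$. It remains to cover $\mathcal T$ with few cubes.

Consider an array in the cube whose row 4 has exactly $m$ ones in each label class. Class $(j,v)$ then contributes $m$ constant columns equal to $vvvv$. It also contributes $m$ columns of weight two, with support $\{j,4\}$ if $v=0$ and the complementary support if $v=1$. The array therefore lies in $\mathcal T$. So every cube contains at least

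$$\binom{2m}{m}^6\ge\frac{2^n}{(2m+1)^6}$$

elements of $\mathcal T$.

We apply the standard random covering argument [17]. By transitivity, a uniformly random column permutation of a cube contains any given element of $\mathcal T$ with probability at least

$$\rho=\frac{2^n}{(2m+1)^6\,|\mathcal T|}.$$

Take $\lceil(1+\ln|\mathcal T|)/\rho\rceil$ independent random cubes. The expected number of uncovered elements is less than one, so some choice covers $\mathcal T$. The number of cubes has exponent $\sigma+\tau-1$. Assigning each array to the first cube that contains it proves (C2).

*Performance:* By (5), $\sigma>\frac53$ and $\tau>\frac23$. Substituting in (4) gives

$$M=\frac{8-3\lambda}{16-\frac{11}2\lambda}=M_0.$$

This completes the proof of Theorem 1.

## V. Proof of Theorem 2: Converse for Linear Placement

### A. The Consequence of Linearity

**Lemma 3.** *If the placement is linear, then for any random variables $U,V$,*

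$$I(Z_1;Z_2|A)\le I(Z_1;Z_2|A,U)+I(Z_1;Z_2|A,V)+I(U;V|A).\tag{6}$$

*The same holds for any two users, and with $B$ in place of $A$.*

*Proof.* Write $Z_k=D_kA+D'_kB$. Let $C$ be obtained by applying to $B$ a basis of the intersection of the row spaces of $D'_1$ and $D'_2$. Then $H(C|A)=I(Z_1;Z_2|A)$.

The variable $C$ is a function of $(A,Z_1)$ and also of $(A,Z_2)$. Therefore $H(C|A,U)\le I(Z_1;Z_2|A,U)$, and likewise for $V$. Finally,

$$H(C|A)-H(C|A,U)\le I(C,V;U|A)\le I(U;V|A)+H(C|A,V).$$

Combining these statements gives (6). ∎

### B. Normalization and Symmetry

Consider a sequence of schemes with linear placement that achieves $(M,R)$. Divide all joint entropies of $A,B,Z_k,X_S$, in $q$-ary units, by $L$. These finitely many numbers lie in $[0,2]$, so they converge along a subsequence. Average the limit over all permutations of the users and over the exchange of the two files. This exchange maps $X_S$ to $X_{[4]\setminus S}$.

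In the rest of this section, $H$ and $I$ refer to the averaged limit. It is invariant under these symmetries and satisfies all Shannon inequalities and (6). Moreover:

- $H(A)=H(B)=1$ and $H(A,B)=2$;
- $H(Z_k)\le M$ and $H(X_S)\le R$;
- all variables have zero entropy given $(A,B)$;
- by Fano's inequality, the file requested by user $k$ has zero entropy given $(X_S,Z_k)$.

For $|S|=s\in[3]$, $k\in S$ and $i\in[4]$, define

$$\alpha_s=H(B|A,X_S),\qquad \gamma_s=H(Z_k|A,X_S),\qquad y_i=H(Z_i|A,Z_1,\dots,Z_{i-1}).$$

Here $\alpha_s$ and $\gamma_s$ play the same roles as in Section IV. The chain rule gives

$$y_1+y_2+y_3+y_4\le H(B|A)=1.\tag{7}$$

### C. Constraints from Decoding

Put $\delta=2-M-R$. A user $k\in S$ decodes $A$, so

$$M+R\ge H(A,X_S,Z_k)=2-\alpha_s+\gamma_s,$$

$$M\ge H(A,Z_k|X_S)\ge H(A|B,X_S)+\gamma_s=\alpha_{4-s}+\gamma_s.$$

Thus, for $s\in[3]$,

$$\alpha_s-\gamma_s\ge\delta,\qquad \alpha_{4-s}+\gamma_s\le M.\tag{8}$$

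In particular $\alpha_1\ge\delta$, and hence

$$\gamma_3\le M-\delta.\tag{9}$$

A user $k\notin S$ decodes $B$, so $H(Z_k|A,X_S)=\alpha_s$. For $J\subseteq S$, writing $Z_J=(Z_j)_{j\in J}$, it follows that

$$H(Z_k|A,Z_J)\ge H(Z_k|A,X_S,Z_J)\ge\alpha_s-H(Z_J|A,X_S).\tag{10}$$

Take $S=J=\{1,2\}$ and $k=3$, and use (8):

$$y_3\ge\alpha_2-2\gamma_2=\tfrac32(\alpha_2-\gamma_2)-\tfrac12(\alpha_2+\gamma_2)\ge\tfrac12(3\delta-M).\tag{11}$$

Now write $X=X_{\{1,2,3\}}$, $\alpha=\alpha_3$, $\gamma=\gamma_3$ and $g=H(Z_1,Z_2|A,X)\le2\gamma$. Apply (10) with $k=4$, first for $J=\emptyset$ and then for $J=\{1,2,3\}$:

$$y_1\ge\alpha,\qquad y_4\ge\alpha-g-\gamma\ge\alpha-3\gamma.\tag{12}$$

### D. The Two Bounds

Apply (6) with $U=Z_4$ and $V=X$. By symmetry it reads

$$y_1-y_2\le(y_2-y_3)+(2\gamma-g)+(y_1-\alpha),$$

that is,

$$2y_2\ge y_3+\alpha+g-2\gamma.\tag{13}$$

This is the only use of linearity. Doubling (7) and inserting (12) and (13) gives

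$$\begin{aligned}2&\ge2\alpha+(y_3+\alpha+g-2\gamma)+2y_3+(\alpha-g-\gamma)+y_4\\&=3y_3+4\alpha-3\gamma+y_4.\end{aligned}\tag{14}$$

First use $y_4\ge\alpha-3\gamma$ in (14). By (8), (9) and (11),

$$2\ge3y_3+5(\alpha-\gamma)-\gamma\ge\tfrac32(3\delta-M)+5\delta-(M-\delta).$$

Hence $21\delta\le4+5M$, which is $26M+21R\ge38$.

Since $y_4\ge0$, we also have $y_4\ge\frac12(\alpha-3\gamma)$. Using this in (14) gives

$$2\ge3y_3+\tfrac92(\alpha-\gamma)\ge\tfrac32(3\delta-M)+\tfrac92\delta.$$

Hence $18\delta\le4+3M$, which is $21M+18R\ge32$. This proves (2) and completes the proof of Theorem 2.

## VI. Discussion: The Source of the Nonlinear Gain

A random column $(P_1,P_2,P_3,P_4)$ of the nonlinear core can be generated as follows. Split the four users into two pairs uniformly at random, and give each pair an independent fair bit. Let $Q$ reveal the pairing and the bit of the pair that does not contain user 4. This is the column label of Section IV-D.

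The bit $P_4$ is independent of $Q$. Given $Q$, only one of $P_1,P_2,P_3$ is undetermined, so $I(P_1;P_2|Q)=0$. For linear random variables, Ingleton's inequality would then force $I(P_1;P_2)\le I(P_1;P_2|P_4)$. Here (5) gives

$$I(P_1;P_2)-I(P_1;P_2|P_4)=\left(\tfrac53-\lambda\right)-\left(\tfrac32\lambda-\tfrac73\right)=\tfrac12\log_2\tfrac{256}{243}>0.$$

The distribution is symmetric in the users, so the same violation is available whichever user has the minority request. Lemma 2 balances these demands against those that split the users evenly, and so turns the violation into a lower worst-case load.

## VII. Conclusions and Future Directions

Linear codes do not attain the optimal memory-load trade-off of coded caching. For two files and four users, we determined the trade-off under linear placement and showed that it is suboptimal exactly when $1/4<M<2/3$. By [7], four is the smallest number of users for which this happens with two files.

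We have not determined $R^\star(M)$ on this interval, and we do not claim that the nonlinear scheme is optimal. A core with a larger value of (4) would improve it. It also remains open how large the advantage of nonlinear placement can be with more users or more files.
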